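\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title{Jump and $r$-variation estimates for nonlinear diffusion:\\ the endpoint $L^1$ and the sharp range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We establish estimates for the $r$-variation in time $V^r(u)$ of solutions to
$$
u_t-\operatorname{div}(a(x)|\nabla u|^{p-2}\nabla u)=0,\qquad u(\cdot,0)=f,
$$
showing that
$$
f\in L^1\ \Rightarrow\ V^r(u)\in L^{1,\infty}
$$
for all $r>2$ and $p\neq2$, with a constant independent of the dimension, the domain and the coefficient. In particular, integrable data are attained almost everywhere, also in the subcritical range where solutions can be unbounded. The result holds for the gradient flow of every even $p$-homogeneous nonlinear Dirichlet form with $p\ne2$, including the total variation flow. Without homogeneity, we prove L\'epingle's inequality in $L^q$ for $1<q\le r$ and the jump inequality for $1<q\le2$. In contrast with the linear theory, both upper bounds on $q$ are sharp.
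\end{abstract}

\section{Introduction and main results}

We study how much a solution of
\begin{equation}\label{e1}
\left\{
\begin{array}{ll}
u_t-\operatorname{div}(a(x)|\nabla u|^{p-2}\nabla u)=0&\text{in }\Omega\times(0,\infty),\\
u(\cdot,0)=f&\text{in }\Omega,
\end{array}
\right.
\end{equation}
can oscillate in time at a fixed point $x$. Here $u$ is real valued, $1<p<\infty$, and $a$ is measurable and lies between two positive constants. The set $\Omega$ is either $\R^n$, or a bounded open set with homogeneous Dirichlet or Neumann conditions.

Problem \eqref{e1} is the $L^2$ gradient flow of $\frac1p\int_\Omega a|\nabla v|^p$, and only a few properties of this energy will matter. Let $(X,\mu)$ be a $\sigma$-finite measure space, and let $\Theta$ be the set of nondecreasing $1$-Lipschitz functions $\theta:\R\to\R$ with $\theta(0)=0$. By a \emph{nonlinear Dirichlet form} we mean a convex lower semicontinuous functional $\cE:L^2(X)\to[0,\infty]$, with $\cE(0)=0$ and with dense domain $D(\cE)=\{\cE<\infty\}$, such that
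\begin{equation}\label{markov}
\cE\big(v-\theta(v-w)\big)+\cE\big(w+\theta(v-w)\big)\le\cE(v)+\cE(w)\qquad\forall v,w\in L^2,\ \theta\in\Theta;
\end{equation}
see \cite{BC91,BH,CG}. It is \emph{even} if $\cE(-v)=\cE(v)$, and \emph{$p$-homogeneous} if $\cE(cv)=c^p\cE(v)$ for $c>0$. For the energy of \eqref{e1}, inequality \eqref{markov} follows from convexity, because the two functions on the left have gradients $(1-\theta')\nabla v+\theta'\nabla w$ and $\theta'\nabla v+(1-\theta')\nabla w$. Other even homogeneous examples are the total variation ($p=1$), the energies of the fractional and graph $p$-Laplacians, and the classical symmetric Dirichlet forms ($p=2$). Energies with Orlicz growth or variable exponent are even but in general not homogeneous.

For $f\in L^2$ we write $u(t)=S_tf$ for the solution of
\begin{equation}\label{flow}
-u_t\in\partial\cE(u),\qquad u(0)=f.
\end{equation}
The maps $S_t$ contract every $L^q$ distance (see \eqref{contr}), so they extend by continuity to $L^q$, $1\le q<\infty$. The \emph{$r$-variation} of $u$ is
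$$
V^r(u)(x)=\sup_{0\le t_0<\dots<t_m}\Big(\sum_{k=1}^m|u(x,t_k)-u(x,t_{k-1})|^r\Big)^{1/r}.
$$
The \emph{number of $\lambda$-jumps} $N_\lambda(u)(x)$ is the supremum of those $m\ge0$ for which there are times $0\le s_1<t_1\le s_2<\dots\le s_m<t_m$ with $|u(x,t_k)-u(x,s_k)|>\lambda$ for all $k$. In both definitions the times are taken rational; Remark \ref{real} removes this restriction. The question is whether
\begin{equation}\label{goal}
f\in L^q\Rightarrow V^r(u)\in L^q,\qquad\qquad f\in L^1\Rightarrow V^r(u)\in L^{1,\infty}
\end{equation}
for $r>2$, and whether the same is true of $\lambda N_\lambda(u)^{1/2}$, which is the usual substitute for $V^2(u)$. Such estimates give almost everywhere convergence with no appeal to the Banach principle. This matters here, since that principle rests on linearity.

Let us begin with what is known for linear problems. Stein \cite{Stein} proved that the maximal operator of a symmetric diffusion semigroup is bounded on $L^q$ for $q>1$. For martingales, the variation inequality is due to L\'epingle \cite{Lep}, and the jump inequality to Pisier and Xu \cite{PX} and Bourgain \cite{Bou}. Jones and Reinhold \cite{JR} obtained the first implication in \eqref{goal} for symmetric diffusion semigroups, for all $1<q<\infty$ and $r>2$. Le Merdy and Xu \cite{LX} extended it to positive contractive analytic semigroups, and Mirek, Stein and Zorin-Kranich \cite{MSZ} proved jump inequalities for doubly stochastic operators. The exponent $r=2$ is not admissible even for the Poisson kernel \cite{JW}. At $q=1$, estimates for convolutions on $\R^n$ come from Calder\'on--Zygmund theory, with constants depending on $n$; see \cite{JSW}. The abstract theory does not reach this endpoint, and in discrete time Ornstein \cite{Orn} showed that pointwise convergence can fail in $L^1$.

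For nonlinear problems, most of the theory concerns convergence in norm. Bruck \cite{Bruck} proved that the gradient flow of an even convex functional converges strongly as $t\to\infty$. Krengel and Lin \cite{KL} studied order preserving nonexpansive maps, and Krengel \cite{Kre} showed that their ergodic averages need not converge almost everywhere, even for bounded data. Lin and Wittmann \cite{LW} obtained dominated estimates for a different kind of averages, built from the recursion $s_{k+1}=f+Ts_k$. Closest to our subject is the work of Bortz, Egert and Saari \cite{BES}. For \eqref{e1} on $\R^n$ with $a=1$, $p>2$ and $f\ge0$, they proved that $\sup_tS_tf$ has no more $p$-energy than $f$, using local regularity and finite speed of propagation. For $p<2$, local bounds and initial traces are treated in \cite{BIV,DiB,DH}. When $p<\frac{2n}{n+1}$, integrable data need not produce locally bounded solutions, and when $p<\frac{2n}{n+2}$ the same happens for $L^2$ data (see \cite[Chapter XII]{DiB}). In these ranges, one cannot approach \eqref{goal} through local sup bounds.

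We have found no jump or $r$-variation estimate for \eqref{e1} with $p\neq2$ in the literature, and no weak type $(1,1)$ maximal inequality in the subcritical range. We prove the second implication in \eqref{goal} for every even $p$-homogeneous form with $p\ne2$. Thus the nonlinearity gives access to an endpoint which the abstract linear theory misses. For each $r>2$ we also find all $q\in(1,\infty)$ for which the first implication holds uniformly over even forms.

Some notation is needed. The letter $C$ denotes an absolute constant unless parameters are displayed, and $A\lesssim B$ stands for $A\le CB$. We write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(X)$ and omit $d\mu$. For $\Lambda>0$ and $z\in\R$, put
$$
T_\Lambda(z)=\max\{-\Lambda,\min\{z,\Lambda\}\},\qquad H_\Lambda(z)=\int_0^zT_\Lambda(y)\,dy,
$$
$$
\cH_\Lambda(f)=\int_XH_\Lambda(f),\qquad \cK_\Lambda(f)=\Lambda\int_\Lambda^\infty\cH_\beta(f)\frac{d\beta}{\beta^2},\qquad c_p=1+\frac1{(p-2)^2}.
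$$
Our basic estimate counts the jumps of the truncated solution.

\begin{theorem}\label{thm0}
Let $\cE$ be an even nonlinear Dirichlet form, $f\in L^2$ and $u(t)=S_tf$. Then for all $\lambda,\Lambda>0$,
\begin{equation}\label{main1}
\lambda^2\int_XN_\lambda(T_\Lambda u)\le C\,\cK_\Lambda(f).
\end{equation}
If in addition $\cE$ is $p$-homogeneous with $1\le p<\infty$, $p\neq2$, then
\begin{equation}\label{main2}
\lambda^2\int_XN_\lambda(T_\Lambda u)\le Cc_p\,\cH_\Lambda(f).
\end{equation}
\end{theorem}

For large values of $f$, the right side of \eqref{main1} grows like $|f|\log|f|$, while that of \eqref{main2} grows like $|f|$. The absence of the logarithm yields the endpoint result.

\begin{theorem}\label{thm1}
Let $\cE$ be an even $p$-homogeneous nonlinear Dirichlet form with $1\le p<\infty$, $p\ne2$. Let $f\in L^1$ and $u(t)=S_tf$. Then for all $\lambda,\Lambda>0$ and $2<r<\infty$,
\begin{align}
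\mu\big(\{\sup\nolimits_t|u|>\Lambda\}\big)+\mu\big(\{\lambda N_\lambda(u)^{1/2}>\Lambda\}\big)&\le Cc_p\frac{\|f\|_1}{\Lambda},\label{w1}\\
\mu\big(\{V^r(u)>\Lambda\}\big)&\le Cc_p\frac r{r-2}\frac{\|f\|_1}{\Lambda}.\label{w2}
\end{align}
For almost every $x$, $u(x,t)$ tends to $f(x)$ as $t\to0$ and has a finite limit as $t\to\infty$.
\end{theorem}

\begin{remark}
For \eqref{e1}, the constants do not depend on $n$, $\Omega$ or the bounds for $a$. The constant $c_p$ blows up as $p\to2$, and we make no endpoint claim for $p=2$.
\end{remark}

Above the endpoint, homogeneity is not needed.

\begin{theorem}\label{thm2}
Let $\cE$ be an even nonlinear Dirichlet form, $f\in L^q$, $u(t)=S_tf$ and $2<r<\infty$. Then
\begin{align}
\sup_{\lambda>0}\big\|\lambda N_\lambda(u)^{1/2}\big\|_q&\le C(q)\|f\|_q&&\text{if }1<q\le2,\label{s1}\\
\|V^r(u)\|_q&\le C(q,r)\|f\|_q&&\text{if }1<q\le r.\label{s2}
\end{align}
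\end{theorem}

The linear theory has no upper restriction on $q$. Here the restrictions are necessary, and so is evenness.

\begin{theorem}\label{thm3}
Consider finite sets $X$ with the counting measure.
\begin{enumerate}
\item[(1)] If $q>2$, no constant makes \eqref{s1} true for all even nonlinear Dirichlet forms. If $q>r$, the same holds for \eqref{s2}.
\item[(2)] Let $1\le q<\infty$. Over all $1$-homogeneous nonlinear Dirichlet forms, not assumed even, there is no uniform weak type $(q,q)$ bound for $V^r(u)$ or for $\lambda N_\lambda(u)^{1/2}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The forms constructed for (1) are not homogeneous. We do not know whether \eqref{s2} extends to $q>r$ for homogeneous forms.
\end{remark}

Here is an outline of the argument. As in \cite{Bou,JSW}, we separate the jumps along a lacunary sequence of times from those between consecutive terms. Our sequence is adapted to the solution. To count jumps of the first kind, we run the play operator of hysteresis theory \cite{KP} backward in time and use its output as a test function (Lemma \ref{long}). Evenness enters as it does in \cite{Bruck}, and the summation is in the spirit of the pathwise martingale inequalities of \cite{ABPST}. Jumps of the second kind require a bound for $tu_t$ on $\{|u|<\Lambda\}$ that is summable over all time scales. In the homogeneous case we modify the scaling argument of B\'enilan and Crandall \cite{BC81}. They compare $u$ with the solution $cu(c^{p-2}t)$. We compare it with $cu(c^{(p-2)/2}t)$, which is not a solution, and the resulting error term is the quantity we need to control (Lemma \ref{hom}). In the general case we compare $T_\Lambda u$ with a solution driven by a bounded penalty (Lemma \ref{comp}). This is a nonlinear parabolic relative of the Calder\'on--Zygmund decomposition by an obstacle problem that Ouyang, Spector and Stockdale \cite{OSS} used for Riesz transforms.

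Section 2 contains the proof of Theorem \ref{thm0}. Theorems \ref{thm1} and \ref{thm2} are deduced from it in Section 3, and the examples are constructed in Section 4.

\section{Proof of Theorem \ref{thm0}}

We take two facts from \cite[Chapter III]{Brezis}.
\begin{enumerate}
\item[(F1)] For $f\in L^2$, problem \eqref{flow} has a unique solution in $C([0,\infty);L^2)\cap W^{1,2}_{loc}((0,\infty);L^2)$, and $u(t)\in D(\cE)$ for $t>0$. If $f\in D(\cE)$, then $u_t\in L^2(0,\infty;L^2)$.
\item[(F2)] For $v_0\in D(\cE)$ and $g\in L^2(s,\tau;L^2)$, there is a unique $v\in W^{1,2}(s,\tau;L^2)$ with $g-v_t\in\partial\cE(v)$ a.e.\ and $v(s)=v_0$. It satisfies
$$
\|v_t\|_{L^2(s,\tau;L^2)}\le\|g\|_{L^2(s,\tau;L^2)}+\cE(v_0)^{1/2}.
$$
Two solutions with the same $v_0$ satisfy $\|v(t)-\tilde v(t)\|_2\le\int_s^t\|g-\tilde g\|_2$.
\end{enumerate}
We also use the chain rule $\frac d{dt}\int_Xj(v)=\langle v_t,j'(v)\rangle$, valid for $v\in W^{1,2}(s,\tau;L^2)$ when $j'$ is Lipschitz and $j(0)=j'(0)=0$.

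Let $\xi\in\partial\cE(v)$, $w\in D(\cE)$ and $\theta\in\Theta$. The definition of a subgradient and \eqref{markov} give
\begin{equation}\label{sub}
\langle\xi,\theta(v-w)\rangle\ge\cE(v)-\cE(v-\theta(v-w))\ge\cE(w+\theta(v-w))-\cE(w).
\end{equation}
If moreover $\zeta\in\partial\cE(w)$, we obtain the complete accretivity inequality of \cite{BC91},
\begin{equation}\label{acc}
\langle\xi-\zeta,\theta(v-w)\rangle\ge0.
\end{equation}
Hence, for $f,g\in L^2$,
\begin{equation}\label{contr}
\int_Xj(S_tf-S_tg)\le\int_Xj(f-g)
\end{equation}
for convex $j\ge0$ with $j(0)=0$: first when $j'$ is Lipschitz, and then in general by monotone approximation. In particular $\|S_tf-S_tg\|_q\le\|f-g\|_q$ for $1\le q\le\infty$. Note also that $S_t0=0$.

The following properties of $H_\Lambda$ are elementary:
\begin{equation}\label{H}
\begin{gathered}
\tfrac12|z|\min\{|z|,\Lambda\}\le H_\Lambda(z)\le|z|\min\{|z|,\Lambda\},\qquad \Lambda(|z|-\Lambda)_+\le H_\Lambda(z),\\
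H_{2\Lambda}(z)=4H_\Lambda(z/2)\le2H_\Lambda(z),\qquad H_\Lambda(\gamma z)\ge\min\{\gamma^2,|\gamma|\}H_\Lambda(z).
\end{gathered}
\end{equation}
Since $H_\beta(z)$ increases to $z^2/2$ as $\beta\to\infty$, we have $\cH_\Lambda(f)\le\cK_\Lambda(f)\le\frac12\|f\|_2^2$.

Until the last paragraph of this section, $\cE$ is even and $f\in D(\cE)$. We work with the version $u(x,t)=f(x)+\int_0^tu_t(x,s)\,ds$, which for a.e.\ $x$ is absolutely continuous on bounded time intervals. Put
$$
Z_\Lambda=t|\partial_tT_\Lambda u|=t|u_t|\mathbf 1_{\{|u|<\Lambda\}},\qquad\cG_\Lambda=\int_0^\infty\!\!\int_XH_\Lambda(Z_\Lambda)\,\frac{dt}t.
$$

\subsection{Estimates along lacunary times}

Apply \eqref{sub} with $v=u(t)$, $\xi=-u_t$, $w=0$ and $\theta=T_\Lambda$, and integrate in time. This gives
\begin{equation}\label{diss}
\int_0^\infty\cE(T_\Lambda u(t))\,dt\le\cH_\Lambda(f).
\end{equation}
Next, apply it with $-w$ in place of $w$ and $\theta=T_{2\Lambda}$. Since $\cE\ge0$ and $\cE(-w)=\cE(w)$,
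\begin{equation}\label{evi}
\cH_{2\Lambda}(u(t)+w)\le\cH_{2\Lambda}(u(s)+w)+(t-s)\cE(w)\qquad\forall\,0\le s<t,\ w\in D(\cE).
\end{equation}
This is our only use of evenness. For a sequence of functions, $N_\lambda$ is defined as before with indices in place of times.

\begin{lemma}\label{long}
Let $0<t_1<\dots<t_m$ and $b_i=T_\Lambda u(t_i)$. Then for every $\lambda>0$,
$$
\lambda^2\int_XN_\lambda(b_1,\dots,b_m)\le16\,\cH_\Lambda(f)+8\sum_{i=1}^mt_i\cE(b_i).
$$
\end{lemma}

\begin{proof}
Put $t_0=0$, $u_i=u(t_i)$, $\varepsilon=\lambda/4$ and $\theta(z)=z-T_\varepsilon(z)$, so that $\theta\in\Theta$. Define
$$
w_{m+1}=0,\qquad w_i=w_{i+1}+\theta(b_i-w_{i+1})\quad\text{for }i=m,\dots,1.
$$
At each point of $X$, the value $w_i$ is the point of $[b_i-\varepsilon,b_i+\varepsilon]$ nearest to $w_{i+1}$. It lies between $w_{i+1}$ and $b_i$, so $|w_i|\le\Lambda$. By \eqref{markov} we have $\cE(w_i)\le\cE(w_{i+1})+\cE(b_i)$, and therefore
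\begin{equation}\label{Ew}
\sum_{i=1}^m(t_i-t_{i-1})\cE(w_i)\le\sum_{i=1}^m(t_i-t_{i-1})\sum_{k=i}^m\cE(b_k)=\sum_{k=1}^mt_k\cE(b_k).
\end{equation}

We claim that, pointwise,
\begin{equation}\label{point}
H_{2\Lambda}(u_i+w_i)-H_{2\Lambda}(u_i+w_{i+1})\ge w_i^2-w_{i+1}^2+\varepsilon|w_i-w_{i+1}|.
\end{equation}
Suppose that $w_i>w_{i+1}$. Then $b_i=w_i+\varepsilon>-\Lambda$, and so $u_i\ge b_i$. For $z\in[w_{i+1},w_i]$ we have $|b_i+z|\le2\Lambda$, whence
$$
T_{2\Lambda}(u_i+z)\ge b_i+z\ge2z+\varepsilon.
$$
Integration over $[w_{i+1},w_i]$ gives \eqref{point}. The case $w_i<w_{i+1}$ follows by changing all signs, and the case of equality is trivial.

Set $P_i=\cH_{2\Lambda}(u_i+w_{i+1})-\|w_{i+1}\|_2^2$ for $0\le i\le m$. By \eqref{point} and then \eqref{evi},
$$
P_i+\varepsilon\|w_i-w_{i+1}\|_1\le\cH_{2\Lambda}(u_i+w_i)-\|w_i\|_2^2\le P_{i-1}+(t_i-t_{i-1})\cE(w_i).
$$
Clearly $P_m\ge0$. By \eqref{H}, convexity and $|w_1|\le\Lambda$,
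$$
H_{2\Lambda}(f+w_1)=4H_\Lambda\Big(\frac{f+w_1}2\Big)\le2H_\Lambda(f)+w_1^2,
$$
so $P_0\le2\cH_\Lambda(f)$. Summing over $i$ and using \eqref{Ew}, we find
$$
\varepsilon\int_X\sum_{i=1}^m|w_i-w_{i+1}|\le2\cH_\Lambda(f)+\sum_{i=1}^mt_i\cE(b_i).
$$
Finally, $|b_i-b_k|>\lambda$ implies $|w_i-w_k|>\lambda/2$. Thus $\frac\lambda2N_\lambda(b_1,\dots,b_m)\le\sum_i|w_i-w_{i+1}|$, and the lemma follows.
\end{proof}

\begin{proposition}\label{split}
For all $\lambda,\Lambda>0$,
$$
\lambda^2\int_XN_\lambda(T_\Lambda u)\lesssim\cH_\Lambda(f)+\cG_\Lambda.
$$
\end{proposition}

\begin{proof}
For $i\in\mathbb Z$, choose $t_i\in[2^i,2^{i+1})$ at which $\cE(T_\Lambda u(t))$ does not exceed its mean over this interval, and let $b_i=T_\Lambda u(t_i)$. By \eqref{diss}, $\sum_it_i\cE(b_i)\le2\cH_\Lambda(f)$. Lemma \ref{long} and monotone convergence give
\begin{equation}\label{longall}
\lambda^2\int_XN_\lambda\big((b_i)_{i\in\mathbb Z}\big)\le32\,\cH_\Lambda(f).
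\end{equation}

Fix $x$, and let $\omega_i=\int_{t_i}^{t_{i+1}}Z_\Lambda\,dt/t$ be the total variation of $T_\Lambda u(x,\cdot)$ on $[t_i,t_{i+1}]$. Consider finitely many nonoverlapping intervals over each of which this function changes by more than $3\lambda$. By continuity we may assume that they lie in $(0,\infty)$. Cut each of them at the first and the last point $t_i$ that it contains, if there are any. This produces at most three pieces, and we select one over which the change exceeds $\lambda$.

A selected piece either has both endpoints among the $t_i$, or lies in a single interval $[t_i,t_{i+1}]$. If $k\ge1$ selected pieces lie in $[t_i,t_{i+1}]$, then $k\lambda\le\omega_i$ and $\lambda\le\min\{\omega_i,2\Lambda\}$. Therefore
$$
\lambda^2N_{3\lambda}(T_\Lambda u)\le\lambda^2N_\lambda\big((b_i)_{i\in\mathbb Z}\big)+\sum_i\omega_i\min\{\omega_i,2\Lambda\}.
$$
Since $t_{i+1}\le4t_i$, the measure $dt/(2t)$ has mass less than $1$ on $[t_i,t_{i+1}]$. As $H_\Lambda(0)=0$, \eqref{H} and Jensen's inequality show that
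$$
\omega_i\min\{\omega_i,2\Lambda\}\le8H_\Lambda(\omega_i/2)\le4\int_{t_i}^{t_{i+1}}H_\Lambda(Z_\Lambda)\frac{dt}t.
$$
It remains to integrate over $X$ and use \eqref{longall}.
\end{proof}

\subsection{Estimates for the time derivative}

We now bound $\cG_\Lambda$, starting with the homogeneous case.

\begin{lemma}\label{hom}
If $\cE$ is $p$-homogeneous with $p\ne2$, then $\cG_\Lambda\lesssim c_p\cH_\Lambda(f)$.
\end{lemma}

\begin{proof}
Let $\gamma=(p-2)/2$ and $\xi=-u_t$. For $h>0$, put
$$
c=1+h,\qquad\rho=c^\gamma,\qquad y_h(t)=\frac{cu(\rho t)-u(t)}h,\qquad\gamma_h=\frac{c^{1+2\gamma}-c^{1+\gamma}}h.
$$
Then $y_h(0)=f$. Since $p-1=1+2\gamma$,
$$
y_h'(t)=-\frac{c^{p-1}\xi(\rho t)-\xi(t)}h+\gamma_h\xi(\rho t).
$$
By homogeneity, $c^{p-1}\xi(\rho t)\in\partial\cE(cu(\rho t))$ for a.e.\ $t$. Moreover $T_{2\Lambda}(y_h)=h^{-1}T_{2\Lambda h}(cu(\rho t)-u(t))$. So \eqref{acc} gives
$$
\frac d{dt}\cH_{2\Lambda}(y_h)\le\gamma_h\big\langle\xi(\rho t),T_{2\Lambda}(y_h(t))\big\rangle.
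$$
Integrating over $(0,\tau)$ and using $\cH_{2\Lambda}\ge0$, we get
\begin{equation}\label{yh}
\gamma_h\int_0^\tau\big\langle u_t(\rho t),T_{2\Lambda}(y_h(t))\big\rangle\,dt\le\cH_{2\Lambda}(f).
\end{equation}

Let $h\to0$. Both $\gamma_h$ and $(\rho-1)/h$ tend to $\gamma$, and
$$
y_h(t)=u(\rho t)+\frac th\int_1^\rho u_t(\eta t)\,d\eta.
$$
Dilations act continuously on $L^2(0,\infty;L^2)$. Hence $u_t(\rho\,\cdot)\to u_t$ and $y_h\to u+\gamma tu_t$ in $L^2(0,\tau;L^2)$, and \eqref{yh} becomes
$$
\int_0^\tau\big\langle\gamma u_t,T_{2\Lambda}(u+\gamma tu_t)\big\rangle\,dt\le\cH_{2\Lambda}(f).
$$
On the other hand, $0\le\cH_{2\Lambda}(u(\tau))\le\cH_{2\Lambda}(f)$ by \eqref{contr}, so
$$
\Big|\int_0^\tau\big\langle\gamma u_t,T_{2\Lambda}(u)\big\rangle\,dt\Big|=|\gamma|\,\big|\cH_{2\Lambda}(u(\tau))-\cH_{2\Lambda}(f)\big|\le|\gamma|\cH_{2\Lambda}(f).
$$
Subtracting, and writing $Y=\gamma tu_t$, we arrive at
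$$
\int_0^\tau\!\!\int_XY\big(T_{2\Lambda}(u+Y)-T_{2\Lambda}(u)\big)\frac{dt}t\le(1+|\gamma|)\cH_{2\Lambda}(f).
$$
The integrand is nonnegative. On $\{|u|<\Lambda\}$ it is at least $|Y|\min\{|Y|,\Lambda\}\ge H_\Lambda(\gamma Z_\Lambda)$. Letting $\tau\to\infty$ and using \eqref{H}, we conclude that
$$
\cG_\Lambda\le\frac{2(1+|\gamma|)}{\min\{\gamma^2,|\gamma|\}}\cH_\Lambda(f)\le4\max\{1,\gamma^{-2}\}\cH_\Lambda(f),
$$
which is the assertion.
\end{proof}

Without homogeneity we use a comparison problem. Let
$$
M_\Lambda(t)=\int_X(|u(t)|-\Lambda)_+.
$$
By \eqref{contr} and \eqref{H}, the function $M_\Lambda$ is nonincreasing and $\Lambda M_\Lambda(0)\le\cH_\Lambda(f)$.

\begin{lemma}\label{comp}
For $0<s<\tau$ and $\alpha,\Lambda>0$,
$$
\int_s^\tau\!\!\int_X\min\{|\partial_tT_\Lambda u|,\alpha\}^2\,dt\le2\,\cE(T_\Lambda u(s))+18\alpha\big(M_\Lambda(s)-M_\Lambda(\tau)\big).
$$
\end{lemma}

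\begin{proof}
Write $\bar u=T_\Lambda u$. By \eqref{markov} with $w=0$, we have $\bar u(s)\in D(\cE)$. For $0<h<\tau-s$, let $v\in W^{1,2}(s,\tau;L^2)$ solve
$$
g-v_t\in\partial\cE(v),\qquad g=T_\alpha\Big(\frac{\bar u-v}h\Big),\qquad v(s)=\bar u(s).
$$
Since $g$ is a Lipschitz function of $v\in L^2$, the solution exists by (F2) and Picard iteration.

First, $|v|\le\Lambda$. Indeed, let $\theta(z)=z-T_\Lambda(z)$. Then $g\,\theta(v)\le0$ because $|\bar u|\le\Lambda$. By \eqref{sub} with $w=0$,
$$
\frac d{dt}\frac12\|\theta(v)\|_2^2\le\langle g,\theta(v)\rangle\le0,
$$
and $\theta(v(s))=0$.

It follows that the two terms of the sum $u-v=(u-\bar u)+(\bar u-v)$ never have opposite signs. Consequently
$$
g\,T_\alpha\Big(\frac{u-v}h\Big)\ge g^2,\qquad|u-v|\ge|u-\bar u|,
$$
with equality in the second inequality at time $s$. By \eqref{acc},
$$
\frac d{dt}\,h\cH_\alpha\Big(\frac{u-v}h\Big)\le-\Big\langle g,T_\alpha\Big(\frac{u-v}h\Big)\Big\rangle\le-\|g\|_2^2.
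$$
Hence
$$
\int_s^\tau\|g\|_2^2\,dt\le h\cH_\alpha\Big(\frac{u(s)-\bar u(s)}h\Big)-h\cH_\alpha\Big(\frac{u(\tau)-\bar u(\tau)}h\Big)=:A_h.
$$
As $h\to0$, the quantity $hH_\alpha(z/h)$ increases to $\alpha|z|$. Thus $A_h\to\alpha(M_\Lambda(s)-M_\Lambda(\tau))$.

Since $|g|=\min\{|\bar u-v|/h,\alpha\}$, for $s<t<\tau-h$ we have
$$
\min\Big\{\frac{|\bar u(t+h)-\bar u(t)|}h,\alpha\Big\}\le\frac{|v(t+h)-v(t)|}h+|g(t+h)|+|g(t)|.
$$
By (F2), the norm of the right side in $L^2(s,\tau-h;L^2)$ is at most $\cE(\bar u(s))^{1/2}+3A_h^{1/2}$. The left side tends to $\min\{|\bar u_t|,\alpha\}$ almost everywhere. Fatou's lemma now gives the result.
\end{proof}

\begin{lemma}\label{gen}
For every $\Lambda>0$ we have $\cG_\Lambda\lesssim\cK_\Lambda(f)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{comp} with $\tau=2s$ and $\alpha=\Lambda/s$. For $s<t<2s$ we have $\min\{Z_\Lambda,\Lambda\}\le2s\min\{|\partial_tT_\Lambda u|,\alpha\}$, so
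$$
\int_s^{2s}\!\!\int_X\min\{Z_\Lambda,\Lambda\}^2\frac{dt}t\le8s\,\cE(T_\Lambda u(s))+72\Lambda\big(M_\Lambda(s)-M_\Lambda(2s)\big).
$$
We integrate with respect to $ds/s$. Since $M_\Lambda$ is nonnegative and nonincreasing,
$$
\int_0^\infty\big(M_\Lambda(s)-M_\Lambda(2s)\big)\frac{ds}s\le M_\Lambda(0)\log2.
$$
Together with \eqref{diss}, this yields
\begin{equation}\label{Zmin}
\int_0^\infty\!\!\int_X\min\{Z_\Lambda,\Lambda\}^2\frac{dt}t\lesssim\cH_\Lambda(f)\qquad\forall\Lambda>0.
\end{equation}
Now $Z_\Lambda\le Z_\beta$ for $\beta\ge\Lambda$. Therefore
\begin{align*}
H_\Lambda(Z_\Lambda)&=\frac12\min\{Z_\Lambda,\Lambda\}^2+\Lambda\int_\Lambda^\infty\mathbf 1_{\{Z_\Lambda>\beta\}}\,d\beta\\
&\le\frac12\min\{Z_\Lambda,\Lambda\}^2+\Lambda\int_\Lambda^\infty\min\{Z_\beta,\beta\}^2\frac{d\beta}{\beta^2}.
\end{align*}
Using \eqref{Zmin} at every level $\beta\ge\Lambda$, we get $\cG_\Lambda\lesssim\cH_\Lambda(f)+\cK_\Lambda(f)\le2\cK_\Lambda(f)$.
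\end{proof}

For $f\in D(\cE)$, Theorem \ref{thm0} follows from Proposition \ref{split} and Lemmas \ref{hom} and \ref{gen}. For general $f\in L^2$, take $f_k\in D(\cE)$ with $\sum_k\|f_k-f\|_2<\infty$. By \eqref{contr}, outside one null set we have $S_tf_k\to S_tf$ for all rational $t\ge0$. The number $N_\lambda$ is lower semicontinuous under this convergence, while $\cH_\Lambda$ and $\cK_\Lambda$ are continuous on $L^2$. So \eqref{main1} and \eqref{main2} pass to the limit by Fatou's lemma. \qed

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

The quantities $V^r$ and $\sup_t|u|$ are also lower semicontinuous under convergence at rational times. By the approximation just used, now in $L^q$, it suffices to prove \eqref{w1}--\eqref{s2} for $f\in L^q\cap L^2$, with $q=1$ for the first two. Put
$$
\nu_\Lambda(\lambda)=\int_XN_\lambda(T_\Lambda u),\qquad E_\Lambda=\{\sup\nolimits_t|u|>\Lambda\}.
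$$

\begin{lemma}\label{level}
For all $\lambda,\Lambda>0$ and $r>2$,
\begin{align}
\mu(E_\Lambda)&\le\mu(\{|f|\ge\Lambda/2\})+\nu_\Lambda(\Lambda/2),\label{l1}\\
\mu(\{\lambda N_\lambda(u)^{1/2}>\Lambda\})&\le\mu(E_\Lambda)+\lambda^2\Lambda^{-2}\nu_\Lambda(\lambda),\label{l2}\\
\mu(\{V^r(u)>2\Lambda\})&\le\mu(E_\Lambda)+r\int_0^1\eta^{r-1}\nu_\Lambda(2\eta\Lambda)\,d\eta.\label{l3}
\end{align}
\end{lemma}

\begin{proof}
On $E_\Lambda\cap\{|f|<\Lambda/2\}$ we have $N_{\Lambda/2}(T_\Lambda u)\ge1$, which proves \eqref{l1}. Outside $E_\Lambda$ we have $u=T_\Lambda u$, so \eqref{l2} is Chebyshev's inequality. For the increments $\Delta_k$ of $T_\Lambda u$ along any partition,
$$
\sum_k|\Delta_k|^r=r\int_0^{2\Lambda}\lambda^{r-1}\#\{k:|\Delta_k|>\lambda\}\,d\lambda\le r\int_0^{2\Lambda}\lambda^{r-1}N_\lambda(T_\Lambda u)\,d\lambda.
$$
Thus $\int_XV^r(T_\Lambda u)^r\le r\int_0^{2\Lambda}\lambda^{r-1}\nu_\Lambda(\lambda)\,d\lambda$, and Chebyshev's inequality gives \eqref{l3}.
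\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{main2} and \eqref{H},
$$
\nu_\Lambda(\lambda)\lesssim c_p\lambda^{-2}\Lambda\|f\|_1.
$$
Insert this in Lemma \ref{level}. Then \eqref{l1} and \eqref{l2} give \eqref{w1}. Since $r\int_0^1\eta^{r-3}d\eta=\frac r{r-2}$, \eqref{l3} gives \eqref{w2}.

Now let $f\in L^1$. Wherever $V^3(u)<\infty$, hence almost everywhere, $u(x,t)$ has finite limits as $t\to0$ and as $t\to\infty$. The curve $t\mapsto S_tf$ is continuous in measure on $[0,\infty)$, because it is the limit in $L^1$, uniformly in $t$, of curves that are continuous in $L^2$. So the limit at $t=0$ is $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Step 1: jumps.} For $q=2$, use $\cK_\Lambda(f)\le\frac12\|f\|_2^2$ in \eqref{main1} and let $\Lambda\to\infty$. Suppose that $1<q<2$. We have $\mu(\{|f|\ge\Lambda/2\})\le8\Lambda^{-2}\cH_\Lambda(f)$. Hence \eqref{main1}, \eqref{l1} and \eqref{l2} give
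$$
\mu(\{\lambda N_\lambda(u)^{1/2}>\Lambda\})\lesssim\Lambda^{-2}\cK_\Lambda(f).
$$
By Fubini's theorem and \eqref{H},
$$
\int_0^\infty\Lambda^{q-3}\cK_\Lambda(f)\,d\Lambda=\frac1{q-1}\int_0^\infty\beta^{q-3}\cH_\beta(f)\,d\beta\le\frac1{q-1}\Big(\frac1{q-1}+\frac1{2-q}\Big)\|f\|_q^q.
$$
This proves \eqref{s1}.

\emph{Step 2: removing the small values of $f$.} Let $\tilde f=f-T_{\lambda/4}f$ and $\tilde u(t)=S_t\tilde f$. By \eqref{contr}, $|u-\tilde u|\le\lambda/4$, so $N_\lambda(T_\Lambda u)\le N_{\lambda/2}(T_\Lambda\tilde u)$. For $1<\sigma\le2$ we have $H_\beta(z)\le\beta^{2-\sigma}|z|^\sigma$, and thus $\cK_\Lambda(\tilde f)\le(\sigma-1)^{-1}\Lambda^{2-\sigma}\|\tilde f\|_\sigma^\sigma$. Applying \eqref{main1} to $\tilde f$, we obtain
\begin{equation}\label{nu}
\nu_\Lambda(\lambda)\le C(\sigma)\lambda^{-2}\Lambda^{2-\sigma}\int_{\{|f|>\lambda/4\}}|f|^\sigma.
\end{equation}

\emph{Step 3: variation for $1<q\le2$.} Choose $\sigma\in(1,q)$ with $q-\sigma<r-2$. By \eqref{nu}, for $0<\eta<1$,
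\begin{align*}
\int_0^\infty\Lambda^{q-1}\nu_\Lambda(2\eta\Lambda)\,d\Lambda&\le C(\sigma)\eta^{-2}\int_X|f|^\sigma\int_0^{2|f|/\eta}\Lambda^{q-\sigma-1}\,d\Lambda\\
&\le C(q,\sigma)\eta^{-2-(q-\sigma)}\|f\|_q^q.
\end{align*}
The case $\eta=1/4$ and \eqref{l1} show that $\int_0^\infty\Lambda^{q-1}\mu(E_\Lambda)\,d\Lambda\le C(q,\sigma)\|f\|_q^q$. Now multiply \eqref{l3} by $\Lambda^{q-1}$ and integrate. Since $\int_0^1\eta^{r-3-(q-\sigma)}d\eta<\infty$, we get \eqref{s2}.

\emph{Step 4: variation for $2<q\le r$.} Take $\sigma=2$ in \eqref{nu} and let $\Lambda\to\infty$. Since $V^r(u)\le V^q(u)$, counting increments as in Lemma \ref{level} gives
$$
\int_XV^r(u)^q\le q\int_0^\infty\lambda^{q-1}\int_XN_\lambda(u)\,d\lambda\lesssim q\int_X|f|^2\int_0^{4|f|}\lambda^{q-3}\,d\lambda=C(q)\|f\|_q^q.
$$
This is \eqref{s2} in the remaining range.
\end{proof}

\begin{remark}\label{real}
At a point $x$ where $V^r(u)<\infty$, the right limit of $u(x,\cdot)$ along the rationals exists at every real $t\ge0$. By continuity in measure, these limits define a version of $S_tf$ for every $t$. Approximating finitely many real times by rationals from the right, we see that Theorems \ref{thm1} and \ref{thm2} hold for this version with all real times allowed.
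\end{remark}

\section{Proof of Theorem \ref{thm3}}

Let $X$ be a finite set with the counting measure. We first show that certain sequences of transfers between two points are nearly realized by a single gradient flow. For $1\le j\le J$, let $x_j\ne y_j$ be points of $X$, and let $e_j=\mathbf 1_{\{x_j\}}-\mathbf 1_{\{y_j\}}$. Let $\phi_j:\R\to[0,\infty)$ be convex and $1$-Lipschitz with $\phi_j(0)=0$. For $0<\varepsilon<1$, put
$$
\cE_\varepsilon(v)=\sum_{j=1}^J\varepsilon^j\phi_j(\langle v,e_j\rangle).
$$
This is a nonlinear Dirichlet form. Indeed, the operation in \eqref{markov} replaces the numbers $\langle v,e_j\rangle$ and $\langle w,e_j\rangle$ by two numbers that lie between them and have the same sum.

\begin{lemma}\label{realize}
Let $d_j>0$ and $v_j=v_{j-1}-d_je_j$ for $1\le j\le J$. Assume that for each $j$,
\begin{equation}\label{persist}
1\in\partial\phi_j(z)\quad\forall z\ge\langle v_j,e_j\rangle,\qquad\qquad\phi_j(\langle v_k,e_j\rangle)=0\quad\forall k\ge j.
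\end{equation}
Let $u$ be the gradient flow of $\cE_\varepsilon$ starting from $v_0$, and let $t_j=\sum_{k\le j}d_k\varepsilon^{-k}$. Then $u(t_j)\to v_j$ for every $j$ as $\varepsilon\to0$.
\end{lemma}

\begin{proof}
Let $v$ be the piecewise affine curve with $v(t_j)=v_j$, where $t_0=0$. Fix $t\in(t_{j-1},t_j)$, so that $-v_t=\varepsilon^je_j$. By the first condition in \eqref{persist}, this vector is a subgradient of the $j$-th term of $\cE_\varepsilon$ at $v(t)$. By the second condition and convexity, the terms with index $k<j$ vanish at $v(t)$, so they have $0$ as a subgradient. Subgradients of a term with index $k>j$ have norm at most $\sqrt2\varepsilon^{j+1}$. Hence there is $\zeta\in\partial\cE_\varepsilon(v(t))$ with $\|v_t+\zeta\|_2\le\sqrt2J\varepsilon^{j+1}$. Monotonicity of $\partial\cE_\varepsilon$ gives $\frac d{dt}\|u-v\|_2\le\sqrt2J\varepsilon^{j+1}$ a.e.\ on $(t_{j-1},t_j)$. Therefore $\|u(t_j)-v_j\|_2\le\sqrt2J\varepsilon\sum_kd_k$.
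\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(1) Let $X=\{o,A_1,\dots,A_K,B_1,\dots,B_K\}$ and $s_k=(-1)^{k+1}$. Define $f=v_0$ by
$$
f(o)=-1,\qquad f(A_k)=4s_k,\qquad f(B_k)=-2s_k.
$$
For $k=1,\dots,K$ in turn, we make two transfers of size $d_j=2$, each from the larger value to the smaller one. The first changes the values at $(A_k,o)$ from $(4s_k,-s_k)$ to $(2s_k,s_k)$, and for it we take $\phi_j(z)=(|z|-1)_+$. The second changes the values at $(A_k,B_k)$ from $(2s_k,-2s_k)$ to $(0,0)$, and for it we take $\phi_j(z)=|z|$.

After these two transfers, the values at $A_k$ and $B_k$ remain $0$, while the value at $o$ is always $\pm1$. So \eqref{persist} holds, and $\cE_\varepsilon$ is even. By Lemma \ref{realize}, for small $\varepsilon$ we have $N_1(u)(o)\ge K$. Thus
$$
\|N_1(u)^{1/2}\|_q\ge K^{1/2},\qquad\|V^r(u)\|_q\ge K^{1/r},\qquad\|f\|_q\le4(2K+1)^{1/q}.
$$
Letting $K\to\infty$ proves (1).

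(2) We construct a profile that travels much farther than its width. Let $L\ge4$ be even, and let $X$ be a sufficiently long interval of positive integers. Consider functions $v=\sum_{k=1}^L\mathbf 1_{I_k}$, where $I_k=[l_k,r_k]\cap\mathbb Z$. We start from $f=v_0$, given by $l_k=k$ and $r_k=2L$.

A \emph{move at level} $k\ge2$ increases both $l_k$ and $r_{k-1}$ by $1$. It transfers one unit from $x=l_k$ to $y=r_{k-1}+1$. Let $K$ be the largest index for which $I_K$ is nonempty. A \emph{sweep} consists of the moves at levels $2,\dots,K$, in this order. We repeat sweeps as long as $K>L/2$.

By induction, at the start of each sweep
$$
l_1<\dots<l_K\le r_K\le\dots\le r_1,
$$
and the sets $I_k$ stay nested throughout the sweep. Just before the move at level $k$ we have $x<y$, $v(x)=k$ and $v(y)=k-2$. Just after it, $v(x)=v(y)=k-1$. Endpoints never decrease, and empty sets remain empty. So at all later stages $x\notin I_i$ for $i\ge k$, and $y\le r_i$ for $i<k$. Hence $x\in I_i$ implies $y\in I_i$, and $v(x)\le v(y)$. This proves \eqref{persist} with $\phi_j(z)=z_+$, for which $\cE_\varepsilon$ is $1$-homogeneous.

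A sweep removes one point from $I_K$ and preserves the size of $I_k$ for $2\le k<K$. Initially each $I_k$ has more than $L$ points. The process therefore stops after finitely many sweeps, and their number is at least $L^2/2$. Each sweep increases $r_{L/2}$ by $1$. So at least $L^2/2$ points with $f=0$ reach the value $L/2$ at some stage. By Lemma \ref{realize}, for small $\varepsilon$ and $\lambda=L/4$, both $V^r(u)$ and $\lambda N_\lambda(u)^{1/2}$ exceed $L/5$ at all these points. Since $\|f\|_q^q\le2L^{q+1}$, a uniform weak type $(q,q)$ bound would give
$$
(L/5)^qL^2/2\le C(q,r)L^{q+1},
$$
which is false for large $L$.
\end{proof}

\end{document}
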